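\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\begin{center}
{\Large\bf A short proof of $H^1$ well-posedness for the (generalized)
Benjamin-Ono equation on the circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent{\bf Abstract.} {\small We give a short proof of the theorems of
Molinet and Ribaud on the global well-posedness of the Benjamin-Ono equation,
and the local well-posedness of its generalizations, in $H^1(\T)$. The gauge
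factor is applied after the projection on positive frequencies, so that a
pointwise multiplication undoes it. One estimate then covers all powers of the
nonlinearity and data of any size.}

\section{Introduction, main results and notations}
\subsection{Introduction and main results}
This paper is concerned with real-valued solutions of the Cauchy problem
\begin{equation}\tag{GBO}
 u_t+\Hi u_{xx}=u^k u_x ,\qquad u(0)=u_0\in H^1(\T).
\end{equation}
The space variable lies in $\T=\R/2\pi\Z$, the power $k$ is a positive integer,
and the Hilbert transform $\Hi$ is the Fourier multiplier $-i\sgn(n)$.

The case $k=1$ is the Benjamin-Ono equation (BO), which describes internal
waves in deep water \cite{B}. The energy method solves it in $H^s$ for $s>3/2$,
see \cite{Io,ABFS}. Tao \cite{Tao} reached $H^1(\R)$ with a gauge
transformation, and Molinet and Ribaud \cite{MR} carried this method over to
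the circle. Rougher periodic data were later treated by combining the gauge
with Bourgain spaces \cite{M1,M2,MP} or by complete integrability
\cite{GKT,KLV}, and unconditional uniqueness was obtained by normal forms in
\cite{Ki}. Our aim is an elementary proof of the main result of \cite{MR},
which reads as follows. We write $\mean{f}$ for the mean value of $f$, and
$$
 X_T=\{u\in C([0,T];H^1(\T))\;:\;u_x\in L^4([0,T]\times\T)\}.
$$

\begin{theorem}\label{th1}
Let $k=1$. Each $u_0\in H^1(\T)$ gives rise to a solution
$u\in C_b(\R;H^1(\T))$ with $u_x\in L^4_{\rm loc}(\R\times\T)$. For every
$T>0$, it is the only solution in $X_T$ with this initial value. The map
$u_0\mapsto u$ is continuous from $H^1(\T)$ into $X_T$, and it is Lipschitz on
the bounded subsets of each hyperplane $\{\mean{u_0}=\gamma\}$, $\gamma\in\R$.
\end{theorem}

The symmetry $u(t,x)\mapsto u(-t,-x)$ transfers these statements to $[-T,0]$,
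so only positive times are considered below.

For $k\ge2$, local well-posedness in $H^1(\T)$ is also due to \cite{MR}. It has
since been extended to $s\ge3/4$ by short-time Fourier restriction spaces (for
$k\ge 3$) \cite{KS} and by refined energy estimates \cite{MT}. Our argument
gives the $H^1$ result with no extra work.

\begin{theorem}\label{th2}
Let $k\ge2$ and $\rho>0$. There is $T=T(k,\rho)>0$ such that (GBO) has exactly
one solution $u\in X_T$ whenever $\|u_0\|_{H^1}\le\rho$. The map $u_0\mapsto u$
is continuous from this ball into $X_T$. If $k=2$, it is Lipschitz on each
subset of the ball on which $\mean{u_0^2}$ is constant.
\end{theorem}

Let us explain where the simplification comes from. In \cite{MR}, following
\cite{Tao}, the new unknown has the form $P_+(e^{-iF}u)$, where $P_+$ is the
projection on positive frequencies and $F$ is a real phase. Recovering $u$
leaves the term $P_+(e^{iF}P_-(e^{-iF}u))$, which is absorbed by a smallness
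assumption. Large data then require a dilation of the circle and estimates that
are uniform in the period. We use instead
$$
 w=e^{-iF}P_+u_x ,\qquad\mbox{so that}\qquad |w|=|P_+u_x|
 \quad\mbox{and}\quad u_x=2\RE(e^{iF}w).
$$
Nothing has to be absorbed. The price is one commutator in the equation for
$w$, and Parseval's identity suffices to bound it. We obtain a Lipschitz
estimate for large solutions, which yields uniqueness, convergence of smooth
approximations and, when applied to translates, propagation of $H^2$
regularity. No rescaling, dyadic decomposition, Bourgain space or normal form
is needed.

\begin{rem}\rm
The ingredients have the following origins. The gauge goes back to Hayashi and
Ozawa \cite{HO} and, for (BO), to Tao \cite{Tao}. From \cite{MR} we keep the
space $X_T$, the moving frame (credited there to \cite{CKSTT}), the phase $F$,
and the observation that $e^{iF}$ is a Lipschitz function of the solution in
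the uniform norm. Multiplying by the gauge after projecting is done in
\cite{IK,KT,IT}, on the line and with a phase built from low frequencies. A
projection followed by a commutator estimate is also used in \cite{Sa}, for a
related equation with $s>3/2$. What we add is that at the $H^1$ level this
order of operations works with the full phase and with no frequency
localization beyond $P_+$.
\end{rem}

Besides the Sobolev inequalities and M.~Riesz's theorem that $\Hi$ and $P_+$
are bounded on $L^4(\T)$, we quote only the classical theory of smooth
solutions, in the following form (see \cite{ABFS}, and \cite{Io} for the
method).
\begin{itemize}
\item[(S)] {\it If $u_0\in C^\infty(\T)$, then (GBO) has a smooth solution on
$[0,T^*)\times\T$ for some $T^*\in(0,\infty]$ such that either $T^*=\infty$ or
$\|u(t)\|_{H^2}$ is unbounded on $[0,T^*)$.}
\end{itemize}
This rests on the usual energy inequalities
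$\frac{d}{dt}\|u\|_{H^m}^2\le C_m(\|u\|_{H^2})\|u\|_{H^m}^2$, $m\ge2$, in which
dispersion plays no role. It is also the starting point of \cite{MR}.

\subsection{Notations}
The circle carries the measure $dx/2\pi$, and $\|\cdot\|_r$ is the norm of
$L^r(\T)$. Space-time norms with the index $T$ are taken over $[0,T]\times\T$.
We set
$$
 \|u\|_{X_T}=\|u\|_{L^\infty_TH^1}+\|u_x\|_{L^4_{T,x}},\qquad
 \|f\|_{S_T}=\|f\|_{L^\infty_TL^2}+\|f\|_{L^4_{T,x}} .
$$
The Banach space $X_T$ is the space $X^1_T\cap C([0,T],H^1)$ of \cite{MR}, with
an equivalent norm. Its elements are real-valued, and equations are understood
in the sense of distributions.

The operators $P_\pm$ project on the frequencies $\pm n>0$, and
$Mf=f-\mean{f}$. We denote by $\partial_x^{-1}$ the multiplier equal to
$1/(in)$ for $n\neq0$ and to $0$ for $n=0$. Thus
$\partial_x^{-1}\partial_x=M$. Since its kernel is $\pi-x$ on $(0,2\pi)$,
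\begin{equation}\label{prim}
 \|\partial_x^{-1}f\|_\infty\le\pi\|f\|_1 .
\end{equation}
The constants implicit in $\lesssim$ depend at most on $k$. The constants $C_R$
depend only on $k$ and $R$, and may change from line to line.

\section{Linear and bilinear estimates}
The dispersion enters only through Zygmund's inequality \cite{Z}, whose proof
we recall.

\begin{lem}\label{lemZ}
Let $0<T\le1$, and let $w\in C([0,T];L^2)$ satisfy
$w_t-iw_{xx}=g\in L^2_{T,x}$. Then
$$
 \|w\|_{S_T}\le3\bigl(\|w(0)\|_2+T^{1/2}\|g\|_{L^2_{T,x}}\bigr).
$$
\end{lem}
\begin{proof}
The numbers $m+n$ and $m^2+n^2$ determine the pair $(m,n)$ up to order. So
Parseval's identity in $(t,x)\in\T^2$, applied to
$(e^{it\partial_x^2}\varphi)^2$, gives
$\int_0^{2\pi}\|e^{it\partial_x^2}\varphi\|_4^4\,dt\le4\pi\|\varphi\|_2^4$.
Hence $\|e^{it\partial_x^2}\varphi\|_{S_T}\le3\|\varphi\|_2$. Duhamel's formula
and Minkowski's inequality conclude the proof.
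\end{proof}

The next bound is a case of Calder\'on's commutator estimate \cite{Ca}, and
\cite[Lemma 4.1]{MR} is of the same type. As in \cite{Ca} we extend the
functions to a half-plane (see \cite{Sc} for a survey of this technique). For
the exponents needed here the proof is elementary.

\begin{lem}\label{lemC}
Let $a\in H^1(\T)$ with $a_x\in L^4$, and let $p\in L^4(\T)$ with $p=P_+p$.
Then $B(a,p):=\partial_xP_+(a\bar p)$ satisfies
$$
 \|B(a,p)\|_2\lesssim\|a_x\|_4\,\|p\|_4 .
$$
\end{lem}
\begin{proof}
Taking Fej\'er means, we may assume that $a$ and $p$ are trigonometric
polynomials. Let $\mathcal P$ be the algebra of trigonometric polynomials with
positive frequencies. We extend its elements to $\T\times(0,\infty)$ by
replacing $e^{inx}$ with $e^{in(x+iy)}$. This extension commutes with products
and with $\partial_x$. Put $d\mu=4y\,dy\,dx/2\pi$. Since
$\int_0^\infty4ye^{-2ny}dy=n^{-2}$, we have for $g,h\in\mathcal P$
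\begin{equation}\label{pars}
 \int g\bar h\,d\mu=\sum_{n>0}n^{-2}\,\hat g(n)\overline{\hat h(n)},
 \qquad\mbox{and in particular}\qquad \int|g_x|^2d\mu=\|g\|_2^2 .
\end{equation}
Write $B=B(a,p)$ and $f=P_+a_x$. Then $B$, $f$ and $pB_x$ belong to
$\mathcal P$, and $\widehat{f_x}(n)=-n^2\hat a(n)$ for $n>0$. An integration by
parts, \eqref{pars} and the Cauchy-Schwarz inequality give
$$
 \|B\|_2^2=-\mean{a\,\overline{pB_x}}=\int f_x\,\overline{pB_x}\,d\mu
 \le\|B\|_2\Bigl(\int|f_xp|^2d\mu\Bigr)^{1/2}.
$$
Expanding $|f_xp+fp_x|^2$, we see that at each point
$$
 |f_xp|^2\le|(fp)_x|^2+2|ff_x|\,|pp_x|
 =|(fp)_x|^2+\tfrac12|(f^2)_x|\,|(p^2)_x| .
$$
We integrate and apply \eqref{pars} to $fp$, $f^2$ and $p^2$. This yields
$$
 \|B\|_2^2\le\|fp\|_2^2+\tfrac12\|f^2\|_2\|p^2\|_2
 \le\tfrac32\|f\|_4^2\|p\|_4^2 ,
$$
and $\|f\|_4\lesssim\|a_x\|_4$ by Riesz's theorem.
\end{proof}

\section{Gauge transform and nonlinear estimates}
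\subsection{The gauge transformation}
The change of unknown
\begin{equation}\label{frame}
 u(t,x)=v(t,x+\theta(t)),\qquad
 \theta(t)=\int_0^t\mean{u^k}\,dt'=\int_0^t\mean{v^k}\,dt' ,
\end{equation}
is a bijection of $X_T$ which preserves the norm, the initial value and
smoothness. It turns (GBO) into
\begin{equation}\label{eqv}
 v_t+\Hi v_{xx}=av_x,\qquad a=M(v^k),
\end{equation}
as one checks on each Fourier coefficient. Equation \eqref{eqv} is invariant
under translations in $t$ and in $x$. To any $v\in X_T$ we associate
$$
 p=P_+v_x,\qquad F=\tfrac12\partial_x^{-1}(v^k),\qquad w=e^{-iF}p .
$$
Since $v$ is real, $v_x=p+\bar p$. Moreover $F$ is real and $2F_x=a$.

\begin{lem}\label{lemG}
If $v\in X_T$ solves \eqref{eqv}, then $w\in C([0,T];L^2)$ and
\begin{equation}\label{eqw}
 w_t-iw_{xx}=N(v):=e^{-iF}\bigl(Vp+2i\IM B(a,p)\bigr),
\end{equation}
where
\begin{equation}\label{defV}
 V=\frac12a_x+\frac i4\mean{a^2}+\frac{ik}2M(v^{k-1}\Hi v_x)
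 -\frac{ik}2\partial_x^{-1}\bigl((v^{k-1})_x\Hi v_x\bigr).
\end{equation}
\end{lem}
\begin{proof}
We first check that the rules of calculus apply. By \eqref{eqv},
$v\in C_TH^1\cap C^1_TH^{-1}$, and so $p\in C_TL^2\cap C^1_TH^{-2}$.
Multiplication is continuous from $H^j\times H^{\pm j}$ to $H^{\pm j}$ for
$j=1,2$, and from $L^2\times L^2$ to $L^1\subset H^{-1}$. Taking difference
quotients, we get $(v^k)_t=kv^{k-1}v_t$ in $C_TH^{-1}$. Hence $F$ and $e^{-iF}$
belong to $C_TH^2\cap C^1_TL^2$, and Leibniz's rule for $w_t$ and $w_{xx}$
holds in $C_TH^{-2}$.

Now apply $\partial_xP_+$ to \eqref{eqv}. Since $\Hi P_+=-iP_+$ and
$P_-(ap)=\overline{P_+(a\bar p)}$,
$$
 p_t-ip_{xx}=(ap)_x-\partial_xP_-(ap)+\partial_xP_+(a\bar p)
 =ap_x+a_xp+2i\IM B(a,p).
$$
On the other hand,
$$
 e^{iF}(w_t-iw_{xx})=p_t-ip_{xx}-2F_xp_x+(iF_x^2-F_{xx}-iF_t)\,p .
$$
The terms containing $p_x$ cancel because $2F_x=a$. This gives \eqref{eqw} with
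$V=\frac12a_x+\frac i4a^2-iF_t$. Finally, by \eqref{eqv},
$$
 (v^k)_t=aa_x-kv^{k-1}\Hi v_{xx}
 =\partial_x\bigl(\tfrac12a^2-kv^{k-1}\Hi v_x\bigr)+k(v^{k-1})_x\Hi v_x .
$$
Applying $\frac12\partial_x^{-1}$ gives $F_t$, and \eqref{defV} follows.
\end{proof}

For (BO), formula \eqref{defV} reduces to $V=p+\frac i4\mean{a^2}$.

\subsection{Nonlinear estimates on the gauge transform}
The objects attached to $v_j$, $j=1,2$, will carry the index $j$. If
$\|v_j\|_{X_T}\le R$, then \eqref{prim} and the embedding
$H^1\subset L^\infty$ show that, for each $t\in[0,T]$,
\begin{equation}\label{phase}
 \|e^{\pm iF_1(t)}-e^{\pm iF_2(t)}\|_\infty
 \le\frac\pi2\|v_1^k(t)-v_2^k(t)\|_1\le C_R\|v_1(t)-v_2(t)\|_2 .
\end{equation}
Call a function of $v\in X_T$ \emph{admissible in} a normed space $Y$ if, on
each ball $\|v\|_{X_T}\le R$, it is bounded and Lipschitz with values in $Y$,
with constants $C_R$ independent of $T\in(0,1]$. This property is preserved by
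sums and by $\R$-linear or $\R$-bilinear operations that are bounded uniformly
in $T$.

\begin{lem}\label{lemN}
The function $av_x$ is admissible in $L^\infty_TL^2$, and $N(v)$ is admissible
in $L^2_{T,x}$.
\end{lem}
\begin{proof}
The space $X_T$ is an algebra embedded in $L^\infty_{T,x}$, uniformly in $T$.
So $v^{k-1}$ and $a$ are admissible in $X_T$. By Riesz's theorem,
$$
 v_x,\quad \Hi v_x,\quad p,\quad a_x,\quad (v^{k-1})_x
$$
are admissible in $S_T$. The claim on $av_x$ follows, and the first three terms
of \eqref{defV} are admissible in $L^4_{T,x}$. The product
$(v^{k-1})_x\Hi v_x$ is admissible in $L^\infty_TL^1$, so by \eqref{prim} the
fourth term is admissible in $L^\infty_{T,x}\subset L^4_{T,x}$. H\"older's
inequality and Lemma \ref{lemC} now show that $Vp$ and $B(a,p)$ are admissible
in $L^2_{T,x}$. Lastly, $e^{-iF}$ is admissible in $L^\infty_{T,x}$ by
\eqref{phase}.
\end{proof}

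\subsection{Nonlinear estimates on $v$}
\begin{pro}\label{main}
For every $R>0$ there is $\tau(R)\in(0,1]$ with the following property. If
$0<T\le\tau(R)$ and $v_1,v_2\in X_T$ are solutions of \eqref{eqv} with
$\|v_j\|_{X_T}\le R$, then
\begin{align}
 \|v_1\|_{X_T}&\le7\|v_1(0)\|_{H^1}+1,\label{apriori}\\
 \|v_1-v_2\|_{X_T}&\le C_R\|v_1(0)-v_2(0)\|_{H^1}.\label{lip}
\end{align}
\end{pro}
\begin{proof}
Let $T\le1$. Since $v_x=2\RE p$, every $v\in X_T$ satisfies
\begin{equation}\label{recover}
 \|v\|_{X_T}\le\|v\|_{L^\infty_TL^2}+2\|p\|_{S_T}.
\end{equation}
The group $e^{-t\Hi\partial_x^2}$ is unitary on $L^2$, so Duhamel's formula for
\eqref{eqv} and Lemma \ref{lemN} give
$\|v_1\|_{L^\infty_TL^2}\le\|v_1(0)\|_2+C_RT$. Since $|p_1|=|w_1|$, Lemmas
\ref{lemZ}, \ref{lemG} and \ref{lemN} give
$$
 \|p_1\|_{S_T}=\|w_1\|_{S_T}\le3\|v_1(0)\|_{H^1}+C_RT^{1/2}.
$$
Thus $\|v_1\|_{X_T}\le7\|v_1(0)\|_{H^1}+C_RT^{1/2}$, and \eqref{apriori} holds
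once $C_RT^{1/2}\le1$.

Next set $\delta=\|v_1(0)-v_2(0)\|_{H^1}$ and $D=\|v_1-v_2\|_{X_T}$. By
\eqref{phase}, $\|w_1(0)-w_2(0)\|_2\le C_R\delta$. The same two arguments,
applied to the differences, therefore give
\begin{equation}\label{diff}
 \|v_1-v_2\|_{L^\infty_TL^2}\le\delta+C_RTD,\qquad
 \|w_1-w_2\|_{S_T}\le C_R(\delta+T^{1/2}D).
\end{equation}
We have
$$
 p_1-p_2=e^{iF_1}(w_1-w_2)+(e^{iF_1}-e^{iF_2})\,w_2 ,\qquad
 \|w_2\|_{S_T}=\|p_2\|_{S_T}\lesssim R .
$$
Hence \eqref{phase} and \eqref{diff} yield
$\|p_1-p_2\|_{S_T}\le C_R(\delta+T^{1/2}D)$. By \eqref{recover} applied to
$v_1-v_2$, we conclude that $D\le C_R(\delta+T^{1/2}D)$. This proves
\eqref{lip} once $C_RT^{1/2}\le1/2$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}
The first two subsections apply to every $k\ge1$.

\subsection{Local existence}\label{secE}
Fix $\rho>0$, and put $R=7\rho+2$ and $\tau=\tau(R)$. Suppose first that $u_0$
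is smooth, with $\|u_0\|_{H^1}\le\rho$. Let $v$ be the smooth solution of
\eqref{eqv} on $[0,T^*)$ given by (S) and \eqref{frame}. The function
$T\mapsto\|v\|_{X_T}$ is continuous and tends to $\|u_0\|_{H^1}<R$ as $T\to0$.
By \eqref{apriori} it cannot take the value $R$ at a time $T\le\tau$. Hence
$\|v\|_{X_T}\le R$ whenever $T\le\tau$ and $T<T^*$.

The translate $v(t,x+h)$ is a solution with the same norm. Apply \eqref{lip} to
it and to $v$, divide by $|h|$, and let $h\to0$. We obtain
$$
 \|v_x(t)\|_{H^1}\le C_R\|\partial_xu_0\|_{H^1}
 \qquad\mbox{for } t\le\tau,\ t<T^* .
$$
So $v$ stays bounded in $H^2$ at these times, and (S) forces $T^*>\tau$.

Now let $u_0$ be any function with $\|u_0\|_{H^1}\le\rho$. Its Fourier partial
sums lie in the same ball and converge to $u_0$ in $H^1$. By \eqref{lip}, the
corresponding smooth solutions form a Cauchy sequence in $X_\tau$. Their limit
$v$ satisfies $v(0)=u_0$ and $\|v\|_{X_\tau}\le R$, and it solves \eqref{eqv}
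by Lemma \ref{lemN}. Using \eqref{lip} once more, we see that
\begin{equation}\label{flowv}
 u_0\mapsto v\ \mbox{ is Lipschitz from }\ \{\|u_0\|_{H^1}\le\rho\}\
 \mbox{ into }X_\tau .
\end{equation}
Formula \eqref{frame} then provides a solution $u\in X_\tau$ of (GBO).

\subsection{Continuity, uniqueness and regularity of the flow map}\label{secU}
Let $T>0$ be arbitrary, and let $v_1,v_2\in X_T$ solve \eqref{eqv} with the
same initial value. Choose $R'$ larger than both norms. Applying \eqref{lip} on
consecutive intervals of length at most $\tau(R')$, we find $v_1=v_2$. Since
\eqref{frame} is a bijection, uniqueness in $X_T$ holds for (GBO) as well.

The map $v\mapsto u$ in \eqref{frame} is continuous on $X_T$. Indeed, if
$v_n\to v$ in $X_T$, then $\theta_n\to\theta$ uniformly, and
$$
 \|u_n-u\|_{X_T}\le\|v_n-v\|_{X_T}
 +\|v(t,x+\theta_n(t)-\theta(t))-v(t,x)\|_{X_T}.
$$
The last term tends to $0$. For the $L^\infty_TH^1$ norm this follows from the
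compactness of $v([0,T])$ in $H^1$, and for the $L^4$ norm from dominated
convergence in $t$. With \eqref{flowv}, this proves that $u_0\mapsto u$ is
continuous.

The quantities $\mean{u}$ and $\mean{u^2}$ are conserved by smooth solutions,
and therefore by their limits. So for $k=1,2$ we have
$\theta(t)=t\mean{u_0^k}$. Two data with the same value of $\mean{u_0^k}$ thus
have the same $\theta$, and then
\begin{equation}\label{iso}
 \|u_1-u_2\|_{X_T}=\|v_1-v_2\|_{X_T}.
\end{equation}
In view of \eqref{flowv}, Theorem \ref{th2} is proved, and so is the local
version of Theorem \ref{th1}.

\subsection{Global well-posedness for (BO)}
Let $k=1$. We use the classical conservation law\footnote{The quartic term is
printed with the opposite sign in the arXiv version of \cite{MR}. This does not
affect the $H^1$ bound.}
$$
 E(u)=\mean{u_x^2}-\tfrac34\mean{u^2\Hi u_x}+\tfrac18\mean{u^4}.
$$
To verify it, take a smooth solution and put $q=u_x$. Since $\Hi$ is
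skew-adjoint and $\Hi^2q=-q$, integrations by parts give
\begin{gather*}
 \frac d{dt}\mean{q^2}=\mean{q^3},\qquad
 \frac d{dt}\mean{u^4}=12\mean{u^2q\,\Hi q},\\
 \frac d{dt}\mean{u^2\Hi q}=\mean{q^3}+\mean{q(\Hi q)^2}+2\mean{u^2q\,\Hi q}.
\end{gather*}
The function $(q+i\Hi q)^3=(2P_+q)^3$ has mean zero. Taking the real part, we
get $\mean{q(\Hi q)^2}=\frac13\mean{q^3}$, and hence $\frac d{dt}E(u)=0$. Since
$E$ is continuous on $H^1$, it is also conserved by the solutions of Subsection
\ref{secE}.

From $\|u\|_\infty^2\lesssim\|u\|_2\|u\|_{H^1}$ we deduce
$|\mean{u^2\Hi u_x}|\lesssim\|u\|_2^{3/2}\|u\|_{H^1}^{3/2}$. Young's inequality
and the conservation laws then give
$$
 \|u(t)\|_{H^1}^2\le2E(u_0)+2\|u_0\|_2^2+C\|u_0\|_2^6
$$
with an absolute constant $C$. Consequently, if $\|u_0\|_{H^1}\le\rho$, the
norm $\|v(t)\|_{H^1}=\|u(t)\|_{H^1}$ never exceeds a number $\rho'$ depending
only on $\rho$. We may therefore repeat the construction of Subsection
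\ref{secE} with the fixed time step $\tau(7\rho'+2)$. The resulting solution is
global and bounded in $H^1$. Any interval $[0,T]$ is covered in finitely many
steps, so \eqref{flowv} holds with $X_T$ in place of $X_\tau$. The continuity
of $v\mapsto u$ and the identity \eqref{iso}, both valid for every $T$,
complete the proof of Theorem \ref{th1}. \qed

\end{document}
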